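# Asymptotic equivalence of nonstationary spatial Gaussian processes and nonparametric regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spatial data are often modelled by a Matérn field whose variance and range drift across the domain. We determine how much one realization, recorded at $n$ scattered sites of a fixed domain, reveals about this drift. Let $f$ be the logarithm of the local microergodic parameter. In dimensions $d=1,2$ we prove that the data are asymptotically equivalent, in Le Cam's sense, to $n$ independent observations $f(s_i)+\sqrt2\,\xi_i$ with standard normal errors. This holds for every known Matérn smoothness $\nu>0$ and for Hölder classes of every order $\beta>d/2$, and it fails for $\beta\le d/2$. The sites are arbitrary, provided that their fill distance tends to zero faster than every power of $1/\log n$. An unknown, smoothly varying range does not affect inference on $f$. In dimension three we obtain equivalence under stronger conditions. The proof rests on an exact identity showing that the innovations of a Matérn field are localized on average, for every design and every ordering of the sites.

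**MSC:** Primary 62M30, 62B15; secondary 62G08, 60G15.

**Keywords:** Le Cam distance, nonstationary Gaussian process, fixed-domain asymptotics, irregularly spaced observations, preconditioning.

## 1 Introduction

The covariance function of a spatial Gaussian process usually has to be learned from a single realization. For stationary models, what can be learned from increasingly dense sites in a bounded domain is well understood. Consider a Matérn field with variance $\phi$, range $\rho$ and known smoothness $\nu$ in dimension $d\le3$. Only the microergodic parameter $\phi\rho^{-2\nu}$ can be estimated consistently [29]. The maximum likelihood estimate of its logarithm has asymptotic variance $2/n$ [14, 28], as it would for the log-variance of $n$ independent normal variables. On regular grids, Simas and Wallin [25] recently proved local asymptotic normality with $\nu$ also unknown.

Keshavarz, Nguyen and Scott [15] turn this resemblance to independent data into a method. They filter irregularly spaced observations until the dependence is weak, and obtain $\sqrt n$-consistent estimates without inverting a matrix. They leave open how to precondition a nonstationary field, how to estimate a variance and a range that change smoothly in space, and what such methods imply for prediction.

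Nonstationary Matérn models are in wide use [8, 19, 21], but their fixed-domain theory is much less developed. It includes consistency results for deformed fields on a grid [1], local likelihood methodology [2], and limit theorems for power variations on a grid [22]. These works concern particular estimators and do not identify the best attainable performance.

In this article we identify the statistical experiment itself. The microergodic parameter becomes a function, proportional to $e^{f(s)}$. We show that observing the field at $s_1,\dots,s_n$ is asymptotically equivalent to observing
$$X_i=f(s_i)+\sqrt2\,\xi_i,\qquad \xi_1,\dots,\xi_n\ \text{ i.i.d. }\mathcal N(0,1).\tag{1.1}$$
That is, either data set can be randomized, without knowledge of $f$, into a sample whose law is close in total variation to that of the other. Every decision problem about $f$ with bounded loss therefore has the same asymptotic risks as in ordinary regression. Neither $\nu$ nor the range appears in (1.1), and the design enters only through the points at which $f$ is evaluated.

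Asymptotic equivalence was first established for regression [4] and density estimation [20]. The closest earlier results are those of Grama and Nussbaum [11] for independent observations with a varying variance, Golubev, Nussbaum and Zhou [10] for stationary time series, and Butucea, Meister and Rohde [6] for locally stationary time series. All three concern equally spaced observations on a line. Reiß [23] treats multivariate and random designs, for regression with independent errors. We know of no earlier equivalence theorem for the covariance of a spatial field.

The main new ingredient is an identity for the second moments of the innovations of a Matérn field (Theorem 2.1). It shows that the Cholesky factor of a *stationary* covariance matrix almost diagonalizes the *nonstationary* one. Its proof uses the classical observation that the off-diagonal part of a triangular matrix is determined by its antisymmetric part [9]. We combine it with a randomized pilot estimate, in the spirit of Le Cam [17], and with a multiresolution quantile coupling, in the spirit of [3, 11]. The counterexample at the critical smoothness follows an idea of Brown and Zhang [5].

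**Plan of the paper.** Section 2 introduces the models and the preconditioner. Section 3 describes the transformation of spatial data into regression data. Section 4 states the equivalence theorem, its sharpness and its consequences. Section 5 discusses limitations, and Section 6 contains the proofs. Appendix A studies the innovations, and Appendix B collects auxiliary results.

**Notation.** We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the $L^2(\mathbb R^d)$ norm or the operator norm, and $\|\cdot\|_F$ for the Frobenius norm. The Fourier transform is $\hat v(\omega)=\int v(x)e^{-\mathrm i\omega\cdot x}dx$, and $\|v\|_{H^t}=\|(1-\Delta)^{t/2}v\|$. For integer $\beta$, the Hölder space $C^\beta$ requires Lipschitz derivatives of order $\beta-1$. Total variation and Hellinger distances are $\mathrm{TV}\le\mathrm H$, with $\mathrm H^2=\int(\sqrt p-\sqrt q)^2$. Constants in $\lesssim$ depend only on the parameters $d,\nu,\beta,\gamma,M$ introduced below, and never on the sites. Throughout, $d\le3$, $n\ge3$, and
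$$b=\min(d/2,1),\qquad \|\cdot\|_*=\|\cdot\|_{C^b(\mathbb R^d)},\qquad \tau_n=\begin{cases}\log n,&d\le2,\\ n^{1/6},&d=3.\end{cases}$$

## 2 Nonstationary Matérn fields and preconditioning

### 2.1 Nonstationary fields observed at scattered sites

Let $s_1,\dots,s_n$ be distinct points of $\mathcal D=[0,1]^d$, with fill distance
$$h_n=\sup_{x\in\mathcal D}\min_i|x-s_i|.$$
Fix $\nu>0$ and put $\alpha=\nu+d/2$. Let $g\in L^2$ be the convolution kernel of $G=(1-\Delta)^{-\alpha/2}$, and let $W$ be white noise. Our reference model and its covariance are
$$Z_f(s)=\int g(s-x)e^{f(x)/2}W(dx),\qquad C_f(s,t)=\int g(s-x)g(t-x)e^{f(x)}dx.\tag{2.1}$$
Write $\mathcal M_\nu(r)=2^{1-\nu}\Gamma(\nu)^{-1}r^\nu\mathcal K_\nu(r)$ for the Matérn correlation. The covariance $\phi\mathcal M_\nu(|s-t|/\rho)$ has spectral density
$$(2\pi)^{-d}c_\nu\,\phi\rho^{-2\nu}(\rho^{-2}+|\omega|^2)^{-\alpha},\qquad c_\nu=(4\pi)^{d/2}\Gamma(\alpha)/\Gamma(\nu).$$
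Thus $e^{f(x)}/c_\nu$ is the microergodic parameter of $Z_f$ near $x$.

**Assumption 2.1.** $\mathcal F$ is a set of functions on $\mathbb R^d$ such that, for some $M\ge1$ and all $f,f'\in\mathcal F$,
$$\|f\|_{C^\beta}\le M,\qquad \|f-f'\|_\infty\le M\sup_{\mathcal D}|f-f'|.$$

The second condition only fixes how $f$ is continued outside $\mathcal D$. It holds for periodic functions. It also holds for a whole Hölder ball on $\mathcal D$, continued by a fixed reflection operator [24].

Other constructions of nonstationary Matérn fields differ from (2.1) by a smoother term, which we treat as a nuisance parameter. For a signed measure $u=\sum_ju_j\delta_{x_j}$ with finite support in $\mathcal D$, put $C[u]=\sum_{j,k}u_ju_kC(x_j,x_k)$. Fix $\gamma\in(d/2,2)$ and let
$$J(u)=\|u\|_{H^{-\alpha}}\|u\|_{H^{-\alpha-\gamma}}.$$

**Definition 2.1.** For $f\in\mathcal F$, let $\mathcal C(f)$ be the set of covariance functions $C$ on $\mathcal D$ with
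$$|(C-C_f)[u]|\le MJ(u)\quad\text{for all }u.\tag{2.2}$$
A family $(C^f)_{f\in\mathcal F}$ with $C^f\in\mathcal C(f)$ is *regular* if, for all $f,f'\in\mathcal F$ and all $u$,
$$C^f[u]\ge e^{-M}\|u\|_{H^{-\alpha}}^2,\qquad \big|(C^f-C_f)[u]-(C^{f'}-C_{f'})[u]\big|\le M\|f-f'\|_\infty^{1/M}J(u).\tag{2.3}$$

The reference family $(C_f)$ is regular. The next proposition, proved in Appendix B, covers the other standard constructions. In it, *smooth* means bounded with bounded derivatives of all orders.

**Proposition 2.1.** The following hold when $M$ is large enough.

(a) Let $\kappa(x)$ be smooth and bounded away from zero. The solutions of $(\kappa^2-\Delta)^{\alpha/2}Z=e^{f/2}\dot W$, $f\in\mathcal F$, form a regular family.

(b) Let $a(x,y)$ and $\kappa(x,y)$ be smooth and symmetric, with $\kappa$ bounded away from zero. Suppose that $C(x,y)=a(x,y)\mathcal M_\nu(\kappa(x,y)|x-y|)$ is a covariance on $\mathcal D$, and that $e^{f(x)}=c_\nu a(x,x)\kappa(x,x)^{2\nu}$ with $f\in\mathcal F$. Then $C\in\mathcal C(f)$.

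(c) There is $k=k(d,\nu)$ such that, for $\beta>k$, the modulated fields $e^{f(s)/2}Z_0(s)$, $f\in\mathcal F$, form a regular family.

**Remark 2.1.** Part (a) is a stochastic partial differential equation model of the type used in [8, 19]. Part (b) contains the locally isotropic Paciorek–Schervish model [21] with variance $\phi(s)$ and range $\rho(s)$, for which $e^{f(s)}=c_\nu\phi(s)\rho(s)^{-2\nu}$. The values of $f$ outside $\mathcal D$ are immaterial in (b). Indeed, $a(x,y)$ may be multiplied by $\varphi(x)\varphi(y)$ for any smooth $\varphi$ equal to one on $\mathcal D$.

### 2.2 Preconditioning

Let $Y=(Z(s_i))_{i\le n}$ be the data. Let $L$ be the lower triangular Cholesky factor of the stationary covariance matrix $[C_0(s_i,s_j)]$, obtained by taking $f=0$ in (2.1). The preconditioned data are the stationary innovations
$$w=L^{-1}Y.$$
Applying the Gram–Schmidt procedure to $g(\cdot-s_1),\dots,g(\cdot-s_n)$ gives orthonormal functions $e_1,\dots,e_n$. For a bounded function $\varphi$, define
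$$A(\varphi)=\Big[\int\varphi\,e_ie_j\Big]_{i,j\le n},\qquad D(\varphi)=\operatorname{diag}\big(\varphi(s_1),\dots,\varphi(s_n)\big).$$
Under (2.1), $w$ has covariance $A(e^f)$, whose eigenvalues lie in $[e^{-M},e^M]$. This matrix is also nearly diagonal.

**Theorem 2.1.** For all distinct sites in $\mathcal D$, taken in any order,
$$\sum_{i=1}^n\int|x-s_i|^2e_i(x)^2dx=\frac{\alpha^2}{(2\pi)^d}\int\frac{|\omega|^2}{(1+|\omega|^2)^2}\sum_{i=1}^n|\hat e_i(\omega)|^2d\omega\ \lesssim\ \begin{cases}1,&d=1,\\ \log n,&d=2,\\ n^{1/3},&d=3.\end{cases}\tag{2.4}$$
Moreover, for every $\varphi\in C^b(\mathbb R^d)$,
$$\|A(\varphi)-D(\varphi)\|_F\lesssim\tau_n\|\varphi\|_*.\tag{2.5}$$

### 2.3 Comparison of experiments

Let $P_C$ be the law of $Y$ when $Z$ is centred Gaussian with covariance $C$. We compare it with
$$N_f=\bigotimes_{i=1}^n\mathcal N\big(0,e^{f(s_i)}\big),\qquad Q_f=\bigotimes_{i=1}^n\mathcal N\big(f(s_i),2\big).$$
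Two sequences of experiments are *asymptotically equivalent* if Markov kernels, free of the parameter, map each to the other with a total variation error that tends to zero uniformly in the parameter.

We use the following bound of Devroye, Mehrabian and Reddad [7]. If $\Sigma$ is positive definite and $\epsilon=\min\{1,\|\Sigma^{-1/2}\Sigma'\Sigma^{-1/2}-I\|_F\}$, then
$$\tfrac1{100}\,\epsilon\le\mathrm{TV}\big(\mathcal N(0,\Sigma),\mathcal N(0,\Sigma')\big)\le\tfrac32\,\epsilon.\tag{2.6}$$

## 3 The reduction algorithm

We now describe the kernel that turns spatial data into regression data. It has a mesh parameter $\delta$, with $1/\delta\in\mathbb N$, and a tolerance $\lambda$. Both are specified in Section 6.

1. *Pilot.* Partition $\mathcal D$ into cubes $B$ of side $\delta$. Let $\mu_B(f)$ be the average of $e^{f(s_i)}$ over the sites in $B$. Average $w_i^2$ over the same sites and add independent $\mathcal N(0,\delta^{2\beta})$ noise, obtaining $\hat\mu_B$. From a fixed finite $\delta^\beta$-net of $\mathcal F$ in the uniform norm, choose $f_0$ to minimize $\max_B|\hat\mu_B-\mu_B(f_0)|$.

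2. *Decorrelation.* Compute $z=A(e^{f_0})^{-1/2}w$. Replace its component in a certain subspace, of dimension at most $1/\lambda$, by fresh standard normal noise. Multiply the result by $D(e^{f_0})^{1/2}$.

3. *Gaussian approximation.* Arrange the sites in a binary tree along a space-filling curve. Pool the squared, standardized observations up the tree, converting each ratio of sibling sums into a normal variable by a quantile transform. Invert the Haar transform and add $f_0(s_i)$.

**Remark 3.1.** The noise in Step 1 makes the pilot almost independent of the data, so no sample splitting is needed. The pilot can be crude because, for $d\le2$, the factor $\tau_n$ in (2.5) is only logarithmic. The resampling in Step 2 erases the few directions that are sensitive to the range. Step 2 outputs approximately $N_f$, and Step 3 approximately $Q_f$.

## 4 Fixed-domain asymptotic theory

Our main result is nonasymptotic and uniform over designs.

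**Theorem 4.1.** Let $d\in\{1,2\}$, $\nu>0$ and $\beta>d/2$, and let Assumption 2.1 hold. There are constants $a,C_1>0$, depending only on $d,\nu,\beta,\gamma,M$, such that the following holds for every design, with
$$\varepsilon_n=C_1h_n^{\,a}(\log n)^3.$$

(a) There is a Markov kernel $\mathsf M$ with
$$\sup_{f\in\mathcal F}\ \sup_{C\in\mathcal C(f)}\mathrm{TV}(\mathsf MP_C,Q_f)\le\varepsilon_n.$$

(b) For every regular family $(C^f)$ there is a Markov kernel $\mathsf M'$ with
$$\sup_{f\in\mathcal F}\mathrm{TV}(\mathsf M'Q_f,P_{C^f})\le\varepsilon_n.$$

If $d=3$, $\beta>7/2$ and $h_n\le n^{-1/3+o(1)}$, then (a) and (b) hold with $\varepsilon_n=O(n^{-a})$ for some $a>0$. In all cases $Q_f$ may be replaced by $N_f$.

In particular, for $d\le2$, every regular family is asymptotically equivalent to the regression (1.1) as soon as $h_n(\log n)^A\to0$ for all $A$.

**Remark 4.1.** This condition allows sites to be arbitrarily close to each other, and their density to vary by powers of $n$ across the domain. Perturbed lattices satisfy the design condition in all three dimensions. So do, almost surely, independent samples from a density bounded away from zero.

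The kernel in (a) does not depend on the nuisance part of $C$. The kernel in (b) must be given a family, because it has to reproduce the range, which does not appear in (1.1). Together they settle inference on $f$ whether or not the nuisance is known.

**Corollary 4.1.** Under the conditions of Theorem 4.1, consider any decision problem whose loss depends on $f$ and the action, and takes values in $[0,1]$. The minimax risks in the following three models differ by at most $2\varepsilon_n$:

1. the regression $\{Q_f\}$;
2. any regular family $\{P_{C^f}\}$;
3. the semiparametric model $\{P_C:C\in\mathcal C(f),\ f\in\mathcal F\}$.

**Remark 4.2.** The loss may depend on $n$, so the corollary transfers exact asymptotic constants as well as rates. For example, on a regular lattice and for a full Hölder ball, the optimal rates in probability for estimating $f$ are those of Stone [27]. They are $n^{-\beta/(2\beta+d)}$ in $L^2(\mathcal D)$ and $(n^{-1}\log n)^{\beta/(2\beta+d)}$ in the uniform norm. Likewise, testing whether the microergodic parameter is constant becomes a standard problem of nonparametric signal detection [13]. Any confidence band or test for (1.1) can be applied to the output of $\mathsf M$, and its coverage, level and power change by at most $\varepsilon_n$.

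For $d\le2$ the smoothness condition cannot be weakened.

**Theorem 4.2.** Let $\nu>0$ and $0<\beta\le d/2$. Let the sites be $\{1/N,\dots,1\}^d$, and let $\mathcal F$ consist of all $\mathbb Z^d$-periodic functions with $\|f\|_{C^\beta}\le M$. Then
$$\liminf_{N\to\infty}\ \inf_{\mathsf M'}\ \sup_{f\in\mathcal F}\mathrm{TV}(\mathsf M'Q_f,P_{C_f})>0.$$

We close with a consequence of Theorem 2.1 for prediction. Predict each $Y_i$ from $Y_1,\dots,Y_{i-1}$ by kriging under the stationary covariance $C_0$, with nominal variance $v_i=L_{ii}^2$. Let $m_i$ be the true mean squared error of this predictor, and let $m_i^*$ be that of the optimal predictor.

**Corollary 4.2.** Let $\beta\ge b$, and let the true covariance belong to a regular family. For every design and every ordering,
$$\sum_{i=1}^n\Big(\frac{m_i}{m_i^*}-1\Big)\lesssim\tau_n^2,\qquad \sum_{i=1}^n\Big(\frac{m_i}{e^{f(s_i)}v_i}-1\Big)^2\lesssim\tau_n^2.$$

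Thus stationary kriging is nearly optimal at all but a vanishing fraction of the sites, and its error bars need only be rescaled by $e^{f(s_i)/2}$. The theory of asymptotically optimal prediction [16, 26] gives uniform statements, but requires the two covariances to be proportional at high frequencies, with a constant factor.

## 5 Discussion

We have shown that, on the line and in the plane, a nonstationary Matérn field carries the same information about its local microergodic parameter as $n$ independent observations. This gives an exact benchmark for procedures such as the penalized estimator proposed in [15].

The result has limits. In dimension three we do not know whether equivalence holds for $3/2<\beta\le7/2$. The smoothness $\nu$ is known, the field is locally isotropic, and there is no nugget. Unknown smoothness, varying anisotropy or measurement error would make the information depend on the local geometry of the design, so we expect a different limit experiment in those cases. Finally, our algorithm is a device for comparing experiments. We have not studied its computational cost or its behaviour in finite samples.

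## 6 Proofs

For $v\in\mathbb R^n$, let $u_v$ be the measure on the sites with $Gu_v=\sum_iv_ie_i$. Then $\|u_v\|_{H^{-\alpha}}=|v|$, and $v^\top w$ is the integral of $Z$ against $u_v$. Put $c=e^f$. Under $P_C$ with $C\in\mathcal C(f)$, the covariance of $w$ is therefore
$$A(c)+R_C,\qquad |v^\top R_Cv|\le MJ(u_v).$$
Lemma A.3 gives $\|R_C\|_F\lesssim1$. Together with Theorem 2.1, which is proved in Appendix A, this yields
$$\|A(c)+R_C\|\lesssim1,\qquad \|A(c)+R_C-D(c)\|_F\lesssim\tau_n.\tag{6.1}$$

**Proof of Theorem 4.1.** We analyse the three steps in turn. Write $c_0=e^{f_0}$, $D=D(c)$ and $D_0=D(c_0)$. Suppose $\delta\ge3h_n$, and set
$$\lambda=C_2\,\delta^{\beta-b}\log n,\qquad \eta_n=(\delta^{-d/2}+\tau_n)\,(h_n/\delta)^{d/2}\,\delta^{-\beta},$$
where $C_2$ is a large constant. We may assume that $\lambda$ is smaller than any prescribed constant, since otherwise the bounds below are trivial.

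**Claim 1.** In each of the experiments $P_C$, $N_f$ and $Q_f$, the data can be supplemented by a pilot $f_0$ taking finitely many values in $\mathcal F$, with the following property. The joint law is within $O(\eta_n)$ in total variation of a law under which the data have their original distribution, $f_0$ is independent of the data, and
$$\|f-f_0\|_*+\|c-c_0\|_*\le\lambda\tag{6.2}$$
with probability at least $1-1/n$.

*Proof.* Every cube of side $3h_n$ in $\mathcal D$ has a site in its interior. Hence each cube $B$ contains at least $m\gtrsim(\delta/h_n)^d$ sites, and there are at most $n$ cubes.

Under $P_C$, let $T_B$ be the average of $w_i^2$ over the sites in $B$. By the first bound in (6.1), its variance is $O(1/m)$. By the second bound and the Cauchy–Schwarz inequality, the squared biases $(\mathbb ET_B-\mu_B(f))^2$ sum to $O(\tau_n^2/m)$. Thus
$$\mathbb E|T-\mu(f)|^2\lesssim(\delta^{-d}+\tau_n^2)/m.$$
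The same bound holds under $N_f$ for averages of the squared observations. It holds under $Q_f$ for averages of $e^{X_i-1}$, which is unbiased for $e^{f(s_i)}$.

Let $\zeta$ be an independent standard normal vector. Given the data, the laws of $T+\delta^\beta\zeta$ and $\mu(f)+\delta^\beta\zeta$ are at distance at most $|T-\mu(f)|/\delta^\beta$. At a cost $O(\eta_n)$, we may therefore assume that $\hat\mu=\mu(f)+\delta^\beta\zeta$, which is independent of the data.

With probability at least $1-1/n$, we have $\max_B|\zeta_B|\le2\sqrt{\log n}$. A finite net exists by the Arzelà–Ascoli theorem and Assumption 2.1. It contains a function within $\delta^\beta$ of $f$, so the minimizer $f_0$ satisfies
$$\max_B|\mu_B(f)-\mu_B(f_0)|\lesssim\delta^\beta\log n.$$
Let $x=\|c-c_0\|_\infty$. Interpolation between Hölder norms gives $\|c-c_0\|_*\lesssim x^{1-b/\beta}$, and the same bound holds for $\|f-f_0\|_*$. On each cube, $c-c_0$ differs from its average over the sites by $O(\delta^b\|c-c_0\|_*)$. By Assumption 2.1,
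$$x\lesssim\delta^\beta\log n+\delta^bx^{1-b/\beta}.$$
Hence $x\lesssim\delta^\beta\log n$, and (6.2) follows. ∎

In the next two claims $f_0\in\mathcal F$ is fixed, and $f$ ranges over the functions satisfying (6.2). The kernels may depend on $f_0$ and $\lambda$.

**Claim 2.** For some $a_0\in(0,1]$, Step 2 maps $P_C$ to within $O(\lambda\tau_n+\lambda^{a_0})$ of $N_f$, for every $C\in\mathcal C(f)$. For a regular family, a linear map takes $N_f$ to within the same distance of $P_{C^f}$.

*Proof.* Put $H=D-D_0$, so that $\|H\|\le\lambda$. Suppose that $\Sigma$ and $\Sigma_0$ are symmetric, that the spectrum of $\Sigma_0$ is bounded above and away from zero, and that
$$\|\Sigma_0-D_0\|_F\lesssim\tau_n,\qquad \|\Sigma-\Sigma_0-H\|_F\le\epsilon.$$
Let $T=D_0^{1/2}\Sigma_0^{-1/2}$. The square root is Lipschitz in Frobenius norm on matrices bounded away from zero, so $\|T-I\|_F\lesssim\tau_n$. Since $T\Sigma_0T^\top=D_0$,
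$$T\Sigma T^\top-D=T(\Sigma-\Sigma_0-H)T^\top+(T-I)HT^\top+H(T-I)^\top.$$
Consequently
$$\|T\Sigma T^\top-D\|_F\lesssim\epsilon+\lambda\tau_n.\tag{6.3}$$

For the second assertion, take $\Sigma=A(c)+R_{C^f}$ and $\Sigma_0=A(c_0)+R_{C^{f_0}}$. The conditions on $\Sigma_0$ follow from (2.3) and (6.1). Apply (2.5) to $c-c_0$, and Lemma A.3 to $R_{C^f}-R_{C^{f_0}}$. This gives $\epsilon\lesssim\lambda\tau_n+\lambda^{1/M}$. By (2.6) and (6.3), the map $LT^{-1}$ has the required property.

For the first assertion, take $\Sigma=A(c)$ and $\Sigma_0=A(c_0)$, so that $\epsilon\lesssim\lambda\tau_n$. The vector $z=\Sigma_0^{-1/2}w$ has covariance $I+\Xi+R'$, where
$$\Xi=\Sigma_0^{-1/2}A(c-c_0)\Sigma_0^{-1/2},\qquad R'=\Sigma_0^{-1/2}R_C\Sigma_0^{-1/2}.$$
Let $r=\lfloor1/\lambda\rfloor$, and let $S_r$ and $\Pi_r$ be as in Lemma A.3. Let $\Pi$ be the orthogonal projection onto $\Sigma_0^{1/2}S_r$. Step 2 replaces $z$ by
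$$z'=\Pi z+(I-\Pi)\zeta',$$
where $\zeta'$ is an independent standard normal vector. The covariance of $z'$ is $I+\Pi\Xi\Pi+\Pi R'\Pi$.

Since $I-\Pi$ has rank at most $r$ and $\|\Xi\|\lesssim\lambda$,
$$\|\Pi\Xi\Pi-\Xi\|_F\le2\sqrt r\,\|\Xi\|\lesssim\lambda^{1/2}.$$
Since $\Sigma_0^{-1/2}\Pi=\Pi_r\Sigma_0^{-1/2}\Pi$, Lemma A.3 gives
$$\|\Pi R'\Pi\|_F\lesssim\|\Pi_rR_C\Pi_r\|_F\lesssim\lambda^{\gamma/d-1/2}.$$
So the covariance of $D_0^{1/2}z'$ differs from $D_0^{1/2}(I+\Xi)D_0^{1/2}=T\Sigma T^\top$ by $O(\lambda^{a_0})$ in Frobenius norm. Now apply (6.3) and (2.6). ∎

**Claim 3.** There are kernels mapping $N_f$ to $Q_f$ and $Q_f$ to $N_f$, each with error $O(\lambda\tau_n\log n+n^{-1/2})$.

*Proof.* Put $\theta_i=f(s_i)-f_0(s_i)$, and write $\mathrm{Ga}(m,\theta)$ for the gamma law with shape $m$ and scale $e^\theta$. Divide the $i$th observation of $N_f$ by $c_0(s_i)^{1/2}$ and take half its square. This shows that $N_f$ is equivalent to $\bigotimes_i\mathrm{Ga}(1/2,\theta_i)$, because the discarded signs are independent fair coins. Also, $Q_f$ is equivalent to $\bigotimes_i\mathcal N(\theta_i,2)$.

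Taking preimages under a Hilbert curve, choose $t_i\in[0,1]$ with $|s_i-s_j|\lesssim|t_i-t_j|^{1/d}$. Relabel the sites so that the $t_i$ increase. Split $\{1,\dots,n\}$ recursively into two consecutive parts whose sizes differ by at most one. This gives a binary tree of depth $O(\log n)$.

For a node $I$, let $m_I=|I|/2$, let $\theta_I$ be the mean of the $\theta_i$ over $I$, and put
$$r_I=C_3\lambda\,(t_{\max I}-t_{\min I})^{b/d}.$$
For a suitable constant $C_3$, (6.2) shows that $r_I$ bounds the oscillation of $\theta$ on $I$. The exponent $2b/d$ equals $1$ for $d\le2$ and $2/3$ for $d=3$. The nodes at a given depth are disjoint, so
$$\sum_{I\text{ at one depth}}r_I^2\lesssim\lambda^2\tau_n^2.\tag{6.4}$$

Call $I$ *flat* if $m_Ir_I^2\le1$. This does not depend on $f$. Singletons are flat, and so are the children of flat nodes. Hence the maximal flat nodes partition the sites.

Working upwards, apply the bijection of Lemma B.1 at each flat node $I$ with children $I_1,I_2$. It maps $\mathrm{Ga}(m_{I_1},\theta_{I_1})\otimes\mathrm{Ga}(m_{I_2},\theta_{I_2})$ to within Hellinger distance $O(r_I)$ of
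$$\mathrm{Ga}(m_I,\theta_I)\otimes\mathcal N\big(\sqrt{v_I}\,(\theta_{I_1}-\theta_{I_2}),1\big),\qquad v_I=m_{I_1}m_{I_2}/m_I.$$
Squared Hellinger distance is subadditive over products. By (6.4), each depth therefore costs $O(\lambda\tau_n)$, and all depths together cost $O(\lambda\tau_n\log n)$.

A gamma variable remains at each maximal flat node $I$. Divide it by $m_I$ and take the logarithm. By Lemma B.2, the result is within squared Hellinger distance $O(1/m_I)$ of $\mathcal N(\theta_I,1/m_I)$. If $I$ is the root, this error is $O(1/n)$. Otherwise its parent $I'$ is not flat, so $1/m_I\le3/m_{I'}\le3r_{I'}^2$. By (6.4), these errors sum to $O(\lambda^2\tau_n^2\log n)$.

We have thus mapped $\bigotimes_i\mathrm{Ga}(1/2,\theta_i)$ bijectively to within $O(\lambda\tau_n\log n+n^{-1/2})$ of a product of normal laws. This product is exactly the image of $\bigotimes_i\mathcal N(\theta_i,2)$ under an invertible Haar transform. The transform records the mean over each maximal flat node, and the difference of the children's means, multiplied by $\sqrt{v_I}$, at each flat node with children. All maps are invertible, so the bound holds in both directions. ∎

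To finish, generate the pilot by Claim 1, and apply the kernels of Claims 2 and 3 conditionally on it. In either direction, the total error is at most a constant multiple of
$$\eta_n+\lambda\tau_n\log n+\lambda^{a_0}+n^{-1/2}.\tag{6.5}$$
Omitting Claim 3 gives the statements for $N_f$.

For $d\le2$, take $\delta\asymp h_n^{d/(4\beta+4d)}$. We may assume that $h_n$ is small, so that $\delta\ge3h_n$. Then $\eta_n\lesssim h_n^{d/4}\log n$, and $\lambda\lesssim h_n^{a}\log n$ for some $a>0$, because $\beta>b$. Also $n^{-1/2}\lesssim h_n^{d/2}$. After decreasing $a$, (6.5) is $O(h_n^a(\log n)^3)$.

For $d=3$, take $\delta\asymp n^{-t}$ with
$$\frac1{6(\beta-1)}<t<\frac1{3\beta+9/2},$$
which is possible because $\beta>7/2$. Then
$$\eta_n\le n^{(\beta+3)t-1/2+o(1)}+n^{(\beta+3/2)t-1/3+o(1)},\qquad \lambda\tau_n\log n=n^{1/6-(\beta-1)t+o(1)}.$$
All three exponents are negative. ∎

**Proof of Corollary 4.1.** Composing a decision rule with $\mathsf M$ shows that the semiparametric minimax risk exceeds the regression risk by at most $\varepsilon_n$. Composing with $\mathsf M'$ shows that the regression risk exceeds that of a regular family by at most $\varepsilon_n$. Every regular family is a submodel of the semiparametric model. ∎

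**Proof of Theorem 4.2.** Let $U$ be the set of points within distance $\epsilon/N$ of $N^{-1}\mathbb Z^d$ in the maximum norm. We first show that, for small $\epsilon$ independent of $N$,
$$\int_Uv^2\le\tfrac12\|v\|^2\qquad\text{for all }v\in\operatorname{span}(e_1,\dots,e_n).\tag{6.6}$$
For such $v$ we have $\hat v=\hat g\,p$, where $p$ is $2\pi N\mathbb Z^d$-periodic. Let $v_k$ be the part of $v$ with frequencies in $[-(2k+1)\pi N,(2k+1)\pi N]^d$. For $\omega\in[-\pi N,\pi N]^d$,
$$\sum_{j\in\mathbb Z^d,\ |j|_\infty>k}\hat g(\omega+2\pi Nj)^2\lesssim k^{-2\nu}\hat g(\omega)^2,$$
and therefore $\|v-v_k\|\lesssim k^{-\nu}\|v\|$. Apply Parseval's identity on each of the $(2k+1)^d$ frequency cells, followed by the Cauchy–Schwarz inequality. For every $y$, this gives
$$\sum_{j\in\mathbb Z^d}v_k(y+j/N)^2\le(2k+1)^dN^d\|v\|^2.$$
Integrating over $|y|_\infty\le\epsilon/N$ yields $\int_Uv_k^2\le(2\epsilon(2k+1))^d\|v\|^2$. Choosing $k$ large and then $\epsilon$ small proves (6.6).

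Let $\psi$ be smooth and $\mathbb Z^d$-periodic, with values in $[0,1]$. Let it vanish on $\mathbb Z^d$ and equal one at distance more than $\epsilon$ from $\mathbb Z^d$. For a small fixed $\eta>0$, the function $f_1(x)=\eta N^{-d/2}\psi(Nx)$ belongs to $\mathcal F$, since $\beta\le d/2$. It vanishes at the sites, so $Q_{f_1}=Q_0$. On the other hand, by (6.6),
$$A(e^{f_1})-I\succeq A(f_1)\succeq\tfrac12\eta\,n^{-1/2}I.$$
By (2.6), $\mathrm{TV}(P_{C_{f_1}},P_{C_0})\ge\min(1,\eta/2)/100$. Any kernel $\mathsf M'$ must err by at least half this amount at $f=0$ or at $f=f_1$. ∎

**Proof of Corollary 4.2.** Let $\Sigma$ be the covariance of $w$. Its spectrum is bounded above and away from zero. We have $m_i=v_i\Sigma_{ii}$, so the second bound follows from (6.1).

Next, $m_i^*=v_i\operatorname{var}(w_i\mid w_1,\dots,w_{i-1})$. Let $I+E$ be the correlation matrix of $w$. Then $\operatorname{tr}E=0$, and $\|E\|_F\lesssim\tau_n$ by (6.1). Hence
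$$\sum_i\log(m_i/m_i^*)=-\log\det(I+E)=\operatorname{tr}\{E-\log(I+E)\}\lesssim\tau_n^2.$$
The ratios $m_i/m_i^*$ are bounded and at least one, so the first bound follows. ∎

## Appendix A Large sample behaviour of the innovations

It is convenient to allow an inverse range $\kappa\ge1$. In Sections A.1 and A.2, $G=(\kappa^2-\Delta)^{-\alpha/2}$, and $g$ and $e_i$ are defined accordingly. Put $g_i=g(\cdot-s_i)$, and let $V_i$ be the span of $g_1,\dots,g_i$. Constants do not depend on $\kappa$.

### A.1 Two lemmas

Call a sequence $x_1,\dots,x_n\in L^2$ *balanced* if $\langle x_i,e_i\rangle=0$ and $|\langle x_i,e_j\rangle|=|\langle x_j,e_i\rangle|$ for all $i,j$.

**Lemma A.1.** Let $(x_i)$ be balanced, and suppose that $x_i-y_i\in V_i$ for every $i$. Then $\sum_i\|x_i\|^2\le2\sum_i\|y_i\|^2$. If $(y_i)$ is also balanced, then $\sum_i\|x_i\|^2=\sum_i\|y_i\|^2$.

*Proof.* Let $P$ be the orthogonal projection onto $V_n$. Because $(x_i)$ is balanced,
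$$\sum_i\|x_i\|^2=\sum_i\|(I-P)x_i\|^2+2\sum_i\sum_{j>i}\langle x_i,e_j\rangle^2.$$
The right side involves only the component of each $x_i$ orthogonal to $V_i$. So it is unchanged when $x_i$ is replaced by $y_i$. Both assertions follow. ∎

The next lemma uses a cutoff argument familiar from the theory of equivalent Gaussian measures [26, 28].

**Lemma A.2.** The function $\varrho(\omega)=\sum_i|\hat e_i(\omega)|^2$ satisfies $\varrho\lesssim1$ and $\int\varrho=(2\pi)^dn$.

*Proof.* The integral is given by Plancherel's theorem. The value $\varrho(\omega)$ is the supremum of $|\hat v(\omega)|^2$ over unit vectors $v=Gu$, where $u$ is a complex measure on the sites. Fix $\chi\in C_c^\infty((-1,2)^d)$ with $\chi=1$ on $\mathcal D$. Then
$$|\hat u(\omega)|=\Big|\int\chi(x)e^{-\mathrm i\omega\cdot x}\,u(dx)\Big|\le\|Gu\|\,\big\|G^{-1}(\chi e^{-\mathrm i\omega\cdot x})\big\|.$$
Since $\kappa^2+|\omega+\omega'|^2\le2(\kappa^2+|\omega|^2)(1+|\omega'|^2)$, the last norm is $O((\kappa^2+|\omega|^2)^{\alpha/2})$. Multiplying by $\hat g(\omega)$ gives $|\hat v(\omega)|\lesssim1$. ∎

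### A.2 Proof of Theorem 2.1

Fix a coordinate $l$. Let $X_l$ denote multiplication by the $l$th coordinate, and put
$$B_l=-\alpha\,\partial_l(\kappa^2-\Delta)^{-1}.$$
This is a bounded antisymmetric operator. Differentiating $\hat g$ gives
$$X_lg_j=s_{j,l}\,g_j+B_lg_j.$$
Now $e_i$ is a linear combination of $g_1,\dots,g_i$, so
$$(X_l-s_{i,l})e_i-B_le_i\in V_{i-1}.$$

The sequence $y_i=B_le_i$ is balanced, by antisymmetry. The sequence $x_i=(X_l-s_{i,l})e_i$ is also balanced. Indeed $\langle x_i,e_i\rangle=\langle y_i,e_i\rangle=0$, and for $i\ne j$ the product $\langle x_i,e_j\rangle=\langle X_le_i,e_j\rangle$ is symmetric in $i$ and $j$. Apply Lemma A.1 and sum over $l$ to obtain
$$\sum_i\int|x-s_i|^2e_i^2\,dx=\frac{\alpha^2}{(2\pi)^d}\int\frac{|\omega|^2\varrho(\omega)}{(\kappa^2+|\omega|^2)^2}\,d\omega.\tag{A.1}$$

For $d=1$, Lemma A.2 bounds (A.1) by $O(1/\kappa)$. For $d\ge2$, take $\kappa=1$. Use $\varrho\lesssim1$ on $|\omega|\le n^{1/d}$, and $\int\varrho\lesssim n$ elsewhere. This gives $O(\log n)$ for $d=2$ and $O(n^{1/3})$ for $d=3$, and proves (2.4).

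For (2.5), write $e_i^\kappa$ to display the dependence on $\kappa$, and define the seminorm
$$[\varphi]=\Big(\sum_i\big\|(\varphi-\varphi(s_i))e_i^1\big\|^2\Big)^{1/2}.$$
Bessel's inequality gives $\|A(\varphi)-D(\varphi)\|_F\le[\varphi]$. For $d\ge2$ the function $\varphi$ is Lipschitz, and (2.4) gives $[\varphi]\lesssim\tau_n\|\varphi\|_*$.

Let $d=1$. The functions $e_i^\kappa$ are continuously differentiable in $\kappa$, as elements of $L^2$. By orthonormality, the sequence $x_i=\partial_\kappa e_i^\kappa$ is balanced. Since $\partial_\kappa g_j=-\alpha\kappa(\kappa^2-\Delta)^{-1}g_j$, Lemma A.1 applies with $y_i=-\alpha\kappa(\kappa^2-\Delta)^{-1}e_i^\kappa$. With Lemma A.2,
$$\sum_i\|\partial_\kappa e_i^\kappa\|^2\lesssim\kappa^2\int(\kappa^2+\omega^2)^{-2}d\omega\lesssim\kappa^{-1}.$$
Integration in $\kappa$ gives $(\sum_i\|e_i^\kappa-e_i^1\|^2)^{1/2}\lesssim\kappa^{1/2}$. Combining this with (A.1), we obtain, for Lipschitz $\varphi$ and every $\kappa\ge1$,
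$$[\varphi]\lesssim\kappa^{1/2}\|\varphi\|_\infty+\kappa^{-1/2}\operatorname{Lip}(\varphi).\tag{A.2}$$

Now let $\|\varphi\|_{C^{1/2}}\le1$ and $j_0=\lceil\log_2n\rceil$. Differences of mollifications at dyadic scales give $\varphi=\sum_{j=0}^{j_0}\varphi_j+\tilde\varphi$, with
$$\|\varphi_j\|_\infty\lesssim2^{-j/2},\qquad \operatorname{Lip}(\varphi_j)\lesssim2^{j/2},\qquad \|\tilde\varphi\|_\infty\lesssim n^{-1/2}.$$
By (A.2) with $\kappa=2^j$, we have $[\varphi_j]\lesssim1$. Also $[\tilde\varphi]\le2\sqrt n\,\|\tilde\varphi\|_\infty\lesssim1$. Hence $[\varphi]\lesssim\log n$. ∎

### A.3 Sensitivity to the nuisance covariance

We return to $\kappa=1$.

**Lemma A.3.** For each integer $r\ge0$ there is a subspace $S_r\subset\mathbb R^n$ of codimension at most $r$, depending only on the sites, with the following property. Let $\Pi_r$ be the orthogonal projection onto $S_r$. If $R$ is symmetric and $|v^\top Rv|\le\vartheta J(u_v)$ for all $v$, then
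$$\|\Pi_rR\Pi_r\|_F\lesssim\vartheta\,(1+r)^{1/2-\gamma/d}.$$
In particular, $\|R\|_F\lesssim\vartheta$.

*Proof.* Put $S_0=\mathbb R^n$. For $r\ge1$, let $k$ be the largest integer with $(2k+1)^d\le r$. Let $S_r$ consist of those $v$ for which $u_v$ annihilates all $2\pi$-periodic trigonometric polynomials of degree at most $k$ in each variable.

Take $\varphi\in H^{\alpha+\gamma}$, and let $\chi$ be as in Lemma A.2. Let $\psi$ be the $2\pi$-periodic extension of $\chi\varphi$, and let $\psi_k$ be its Fourier partial sum of degree $k$. For $v\in S_r$,
$$\Big|\int\varphi\,du_v\Big|=\Big|\int\chi(\psi-\psi_k)\,du_v\Big|\le|v|\,\|\chi(\psi-\psi_k)\|_{H^\alpha}\lesssim(1+k)^{-\gamma}|v|\,\|\varphi\|_{H^{\alpha+\gamma}}.$$
By duality, $J(u_v)\lesssim(1+r)^{-\gamma/d}|v|^2$ on $S_r$. This also holds for $r=0$.

Consequently $\|\Pi_rR\Pi_r\|\lesssim\vartheta(1+r)^{-\gamma/d}$. For $j>r$, the subspace $S_r\cap S_j$ has codimension at most $j$ in $S_r$. By the min–max principle, at most $2j$ eigenvalues of $\Pi_rR\Pi_r$ exceed a fixed multiple of $\vartheta(1+j)^{-\gamma/d}$ in modulus. Summing their squares, with $2\gamma/d>1$, completes the proof. ∎

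## Appendix B Auxiliary results

### B.1 Probabilistic inequalities

We use the following bound of Ledoux, Nourdin and Peccati [18, Section 3]. Suppose that a real random variable $X$ has mean zero, variance one and Stein kernel $\mathfrak t$, meaning that $\mathbb E[X\varphi(X)]=\mathbb E[\mathfrak t(X)\varphi'(X)]$ for smooth $\varphi$. Then the Wasserstein distance of order four satisfies
$$W_4\big(X,\mathcal N(0,1)\big)\lesssim\|\mathfrak t(X)-1\|_4.$$
On the line, $W_4$ is attained by the quantile coupling.

**Lemma B.1.** Let $m_1,m_2\ge1/2$, $m=m_1+m_2$, $p=m_1/m\in[1/3,2/3]$ and $v=m_1m_2/m$. Let $F$ and $\Phi$ be the $\mathrm{Beta}(m_1,m_2)$ and standard normal distribution functions. Consider the bijection
$$(G_1,G_2)\mapsto(S,Z),\qquad S=G_1+G_2,\quad Z=\Phi^{-1}\big(F(G_1/S)\big).$$
Suppose that $t=\theta_1-\theta_2$ satisfies $|t|\le1/4$ and $mt^2\le1$. Then the image of $\mathrm{Ga}(m_1,\theta_1)\otimes\mathrm{Ga}(m_2,\theta_2)$ is within Hellinger distance $O(|t|)$ of
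$$\mathrm{Ga}\big(m,\,p\theta_1+(1-p)\theta_2\big)\otimes\mathcal N(\sqrt v\,t,1).$$

*Proof.* By scaling, assume that $m_1\theta_1+m_2\theta_2=0$. Then $\theta_1=(1-p)t$, $\theta_2=-pt$ and $\sum_jm_j\theta_j^2=vt^2$. Take expectations under $t=0$. Then $S\sim\mathrm{Ga}(m,0)$ is independent of $B=G_1/S$, and $Z$ is standard normal. Relative to this law, the two laws to be compared have densities
$$\ell=\exp\Big\{\sum_jG_j(1-e^{-\theta_j})\Big\},\qquad \ell'=\exp\{\sqrt v\,tZ-vt^2/2\}.$$
Their second moments are bounded, since
$$\mathbb E\ell^2=\prod_j(2e^{-\theta_j}-1)^{-m_j}=e^{O(mt^2)},\qquad \mathbb E\ell'^2=e^{vt^2}.$$
A Taylor expansion gives
$$\log(\ell/\ell')=t\{S(B-p)-\sqrt v\,Z\}-\tfrac12\sum_j(G_j-m_j)\theta_j^2+O(S|t|^3).\tag{B.1}$$
The last two terms have $L^4$ norm $O(\sqrt m\,t^2+m|t|^3)=O(|t|)$.

For the first term, let $\sigma^2=\operatorname{var}B=p(1-p)/(m+1)$. Integration by parts gives
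$$\mathbb E[(B-p)\varphi(B)]=m^{-1}\mathbb E[B(1-B)\varphi'(B)].$$
Taking $\varphi(B)=(B-p)^3$ shows that $\|B-p\|_4\lesssim m^{-1/2}$. The same identity shows that $(B-p)/\sigma$ has Stein kernel $B(1-B)/(m\sigma^2)$. This kernel has mean one, and its distance from one in $L^4$ is $O(m^{-1/2})$. The quoted bound now yields $\|B-p-\sigma Z\|_4\lesssim1/m$. Using the independence of $S$ and $B$,
$$\|S(B-p)-\sqrt v\,Z\|_4\le\|S-m\|_4\|B-p\|_4+m\|B-p-\sigma Z\|_4+|m\sigma-\sqrt v|\,\|Z\|_4\lesssim1.$$
Thus $\|\log(\ell/\ell')\|_4\lesssim|t|$ by (B.1). Finally,
$$\mathrm H^2\le\tfrac14\mathbb E\big[(\ell+\ell')\log^2(\ell/\ell')\big]\le\tfrac14\|\ell+\ell'\|_2\,\|\log(\ell/\ell')\|_4^2\lesssim t^2.\qquad∎$$

**Lemma B.2.** If $S\sim\mathrm{Ga}(m,\theta)$ with $m\ge1/2$, then the law of $\log(S/m)$ is within squared Hellinger distance $O(1/m)$ of $\mathcal N(\theta,1/m)$.

*Proof.* Take $\theta=0$. The density of $\log(S/m)$ is $m^m\Gamma(m)^{-1}\exp(mx-me^x)$. By Stirling's inequality, the Kullback–Leibler divergence of $\mathcal N(0,1/m)$ relative to this law is at most
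$$me^{1/(2m)}-m-\tfrac12+\tfrac1{12m}=O(1/m).$$
This divergence dominates $\mathrm H^2$. ∎

### B.2 Proof of Proposition 2.1

Constants here may also depend on $a$ and $\kappa$.

(a) Let $\mathcal L=\kappa^2-\Delta$ and $\mathcal L_0=1-\Delta$. For every real $\sigma$, we have $\|\mathcal L^{\sigma/2}v\|\asymp\|v\|_{H^\sigma}$. For even integers this is elliptic regularity and duality, and the other cases follow by interpolation. Multiplication by $\kappa^2-1$ is bounded on every $H^\sigma$. Duhamel's formula reads
$$e^{-t\mathcal L}-e^{-t\mathcal L_0}=-\int_0^te^{-(t-t')\mathcal L}(\kappa^2-1)e^{-t'\mathcal L_0}\,dt'.$$
Use the smoothing of whichever semigroup runs for time at least $t/2$. The left side then has norm $O(t^{1-(\alpha+\gamma)/2}e^{-c't})$ from $H^{-\alpha-\gamma}$ to $L^2$, for some $c'>0$. Integrate against $t^{\alpha/2-1}dt/\Gamma(\alpha/2)$. The integral converges because $\gamma<2$, and gives
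$$\|(\mathcal L^{-\alpha/2}-G)u\|\lesssim\|u\|_{H^{-\alpha-\gamma}}.$$
Now $C^f[u]=\int e^f(\mathcal L^{-\alpha/2}u)^2$, so
$$(C^f-C_f)[u]=\int e^f\,(\mathcal L^{-\alpha/2}u-Gu)(\mathcal L^{-\alpha/2}u+Gu).$$
Conditions (2.2) and (2.3) follow.

(b) We use the standard pseudodifferential calculus [12, Section 18.1]. An operator of order $\mu$ maps $H^\sigma$ to $H^{\sigma-\mu}$, with norm controlled by finitely many derivatives of its amplitude. A commutator lowers the total order by one.

Put $q=c_\nu a\kappa^{2\nu}$ and $c(x)=q(x,x)$. The kernel $C$ has amplitude $q(x,y)(\kappa(x,y)^2+|\omega|^2)^{-\alpha}$. Replacing $\kappa$ by one in the second factor changes the operator by one of order $-2\alpha-2$.

By symmetry, $q(x,y)-\frac12(c(x)+c(y))$ vanishes to second order on the diagonal. Two integrations by parts in $\omega$ therefore show that $C-\frac12(cG^2+G^2c)$ has order $-2\alpha-2$. So does
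$$\tfrac12(cG^2+G^2c)-GcG=\tfrac12[[c,G],G].$$
Since $C_f=GcG$, the difference $C-C_f$ maps $H^{-\alpha-2}$ to $H^\alpha$. This implies (2.2).

(c) Take $\kappa=1$ and $q(x,y)=e^{(f(x)+f(y))/2}$ in the proof of (b). The remainder $C-C_f$ is linear in $q$. Its norm from $H^{-\alpha-2}$ to $H^\alpha$ is $O(\|q\|_{C^k})$ for some integer $k\ge\alpha$, and this bound extends to $q\in C^k$ by approximation. For $\beta>k$, interpolation gives
$$\|q-q'\|_{C^k}\lesssim\|f-f'\|_\infty^{1-k/\beta},$$
where $q'$ corresponds to $f'$. This proves (2.2) and the second part of (2.3). For the first part, $C^f[u]=\|e^{f/2}u\|_{H^{-\alpha}}^2$, and multiplication by $e^{-f/2}$ is bounded on $H^{-\alpha}$. ∎
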